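\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\setlist[enumerate,1]{label={\upshape(\roman*)}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{claim}{Claim}[thm]
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newcommand{\eps}{\varepsilon}

\title{Decomposition thresholds of the diamond\\ and other complete tripartite graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The decomposition threshold $\delta_F$ of a graph $F$ is the least $\delta$ such that minimum degree $(\delta+o(1))n$, together with the obvious divisibility conditions, guarantees a partition of the edges of an $n$-vertex graph into copies of $F$. It is known for all bipartite graphs and, following the proof of the Nash-Williams conjecture by Delcourt and Postle, for all cycles. We prove that the diamond $K_4^-$ has threshold $2/3$; the previous bounds were $0.655$ and $0.75$. More generally, we prove that the complete tripartite graph $K_{x,y,z}$ has threshold $3/4$ if and only if $\gcd(x-y,y-z)\neq1$, and that its threshold is otherwise the larger of $2/3$ and its approximate threshold. This gives the exact value for every $K_{x,y,1}$, and for every $K_{x,y,z}$ whose largest part contains at least half of the vertices. Our proof combines discharging in the dual, at rates which depend on codegrees, with an absorber that can be found at minimum degree $(2/3+o(1))n$.
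\end{abstract}

\section{Introduction}

An \emph{$F$-decomposition} of a graph $G$ is a partition of its edges into copies of $F$. For one to exist, $G$ must be \emph{$F$-divisible}: $e(F)$ must divide $e(G)$, and the greatest common divisor $\gcd(F)$ of the degrees of $F$ must divide every degree of $G$. Wilson~\cite{W} proved that these conditions suffice when $G$ is a large complete graph. We are interested in how far $G$ can be from complete. The \emph{decomposition threshold} $\delta_F$ is the infimum of all $\delta$ such that, for all large $n$, every $F$-divisible $n$-vertex graph with minimum degree at least $\delta n$ has an $F$-decomposition.

Building on work of Barber, K\"uhn, Lo and Osthus~\cite{BKLO}, Glock, K\"uhn, Lo, Montgomery and Osthus~\cite{GKLMO} determined $\delta_F$ for every bipartite $F$. For example, if $x+y>2$, then $\delta_{K_{x,y}}$ equals $1/2$ when $x$ and $y$ are coprime, and $2/3$ otherwise. The problem for $3$-chromatic graphs is much harder. Its first case is the asymptotic form of the 1970 conjecture of Nash-Williams~\cite{NW}, which was recently proved by Delcourt and Postle~\cite{DP}. Their work gives $\delta_{K_3}=3/4$ and, in combination with~\cite{GKLMO},
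\begin{equation}\label{e:DP}
\delta_F\leq 3/4\quad\text{for every $3$-chromatic graph $F$.}
\end{equation}
The thresholds of long odd cycles were found by Granet and Horsley~\cite{GH}, and those of the remaining odd cycles by Hou, Hu and Wang~\cite{HHW} and, independently, by Granet, Horsley and Santrio~\cite{GHS}.

To describe what is known for other $3$-chromatic graphs, we need two relaxations. The \emph{fractional threshold} $\delta_F^*$ is defined like $\delta_F$, except that we ask only for non-negative weights on the copies of $F$ which sum to one at every edge. The \emph{approximate threshold} $\delta_F^{0+}$ is the infimum of all $\delta$ such that minimum degree $\delta n$ guarantees edge-disjoint copies of $F$ covering all but $o(n^2)$ edges. A theorem of Haxell and R\"odl~\cite{HR} implies (see~\cite{GKLMO}) that
\begin{equation}\label{e:chain}
\delta_F^{0+}\leq\delta_F^*\leq\delta_F.
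\end{equation}
Bryant, Dukes, Horsley, Maenhaut and Montgomery~\cite{BDHMM} studied these parameters for tripartite graphs, including the \emph{books} $K_{x,1,1}$. Say that a $3$-chromatic graph has \emph{type} $(a,b,c)$, where $a\geq b\geq c$, if these are the numbers of edges between the three pairs of classes in one of its proper $3$-colourings. The best general upper bound is due to Granet, Horsley and Santrio.

\begin{thm}[\cite{GHS}, Theorem 1.2(i)]\label{thm:GHS}
If $F$ has type $(a,b,c)$, then
$\delta_F^{0+}\leq\frac12+\max\bigl\{\frac{c}{2(a+b)},\frac{b+c}{8a}\bigr\}$.
\end{thm}

Two obstacles remain, and both are pointed out in~\cite{GHS}. The absorption results which turn approximate decompositions into exact ones below $3/4$ were available only for cycles. Moreover, Theorem~\ref{thm:GHS} is the limit of the discharging rules used to prove it. Both obstacles appear already for the smallest complete tripartite graph after the triangle, namely the \emph{diamond} $K_4^-=K_{2,1,1}$. Theorem~\ref{thm:GHS} bounds its approximate threshold by $11/16$, while \cite[Lemma 3.3]{BDHMM} and \eqref{e:DP} place its decomposition threshold between $(21-\sqrt7)/28>0.655$ and $3/4$. We determine this threshold.

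\begin{thm}\label{thm:diamond}
For every $\eps>0$ and all sufficiently large $n$, every $n$-vertex graph $G$ with $5\mid e(G)$ and $\delta(G)\geq(2/3+\eps)n$ has a $K_4^-$-decomposition. The constant $2/3$ is best possible, so $\delta_{K_4^-}=2/3$.
\end{thm}

This is a case of our main result, which shows that for complete tripartite graphs the relevant arithmetic concerns the differences between the part sizes. We use the convention $\gcd(0,0)=0$.

\begin{thm}\label{thm:main}
Let $F=K_{x,y,z}$, where $x\geq y\geq z\geq1$, and let $g=\gcd(x-y,y-z)$.
\begin{enumerate}
\item If $g\neq1$, then $\delta_F=3/4$.
\item If $g=1$, then $\delta_F=\max\{2/3,\delta_F^{0+}\}<3/4$.
\item If $g=1$, and $x\geq y+z$ or $y\geq4z/3$ or $x=y$, then
\[\delta_F=\max\left\{\frac23,\ \frac12+\frac{yz}{2x(y+z)}\right\}.\]
\end{enumerate}
\end{thm}

\begin{cor}\label{cor:books}
The decomposition threshold of $K_{x,y,1}$ is $2/3$ if $\gcd(x-1,y-1)=1$, and $3/4$ otherwise. In particular, every book other than the diamond has threshold $3/4$.
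\end{cor}

For some nearly balanced triples with $g=1$, part (ii) reduces the problem to the approximate threshold but we do not find its value; see Section~\ref{sec:future}.

The case $x\geq y+z$, which includes the diamond, rests on a new fractional result. Let $T_{a,b,c}$ be a triangle whose edges have weights $a,b,c$. A \emph{fractional $T_{a,b,c}$-decomposition} of $G$ is a non-negative linear combination of copies of $T_{a,b,c}$ in $G$ in which every edge has total weight one.

\begin{thm}\label{thm:frac}
Let $a\geq b\geq c>0$ satisfy $a+b\geq4c$. Every $n$-vertex graph $G$ with $\delta(G)\geq2n/3$ has a fractional $T_{a,b,c}$-decomposition.
\end{thm}

The constants $3/4$ and $2/3$ in Theorem~\ref{thm:main} come from divisibility obstructions.

\begin{prop}\label{prop:lower}
With $F$ and $g$ as in Theorem~\ref{thm:main}, we have $\delta_F\geq3/4$ if $g\neq1$, and $\delta_F\geq2/3$ if $g=1$.
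\end{prop}

\paragraph{Organisation:} Section~\ref{sec:overview} outlines the argument and its relation to earlier methods. Section~\ref{sec:switch} constructs the absorbers. In Section~\ref{sec:dis} we define the discharging rule, prove Theorem~\ref{thm:frac}, and deduce the main results. Proposition~\ref{prop:lower} is proved in Section~\ref{sec:lower}, and Section~\ref{sec:future} discusses the cases that remain open.

\section{Proof Overview}\label{sec:overview}

The upper bounds are obtained by passing from fractional decompositions to approximate ones, and then to exact ones. The first passage is provided by the following result.

\begin{thm}[\cite{BDHMM}, Theorem 1.3]\label{thm:cond}
Let $F$ have type $(a,b,c)$ and let $\eta>0$. For all large $n$, every $n$-vertex graph with a fractional $T_{a,b,c}$-decomposition has edge-disjoint copies of $F$ covering all but at most $\eta n^2$ edges.
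\end{thm}

For the second passage we use the iterative absorption of~\cite{GKLMO}, which confines the uncovered edges to a prescribed set of bounded size. As in that paper, we absorb them using switchers. Our contribution here is to show that, under a lattice condition on $F$, any edge can be switched with any other edge once the minimum degree is at least $(2/3+\eps)n$. The construction uses only that every three vertices have linearly many common neighbours.

To prove Theorem~\ref{thm:frac} we work in the dual. Call an edge-weighting $\phi:E(G)\to\mathbb R$ \emph{covered} if
\begin{equation}\label{e:covered}
2\phi(e_1)+2\phi(e_2)+\phi(e_3)\geq0
\end{equation}
for every triangle of $G$ and every ordering $e_1,e_2,e_3$ of its edges. Farkas' lemma gives the following (see \cite[Lemma 2.3]{GHS}).

\begin{lem}\label{lem:farkas}
A graph $G$ has a fractional $T_{2,2,1}$-decomposition if and only if every covered edge-weighting of $G$ has non-negative total weight.
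\end{lem}

Given a covered weighting, call an edge \emph{red} if its weight is negative and \emph{blue} otherwise. We move weight from blue edges to red edges until no weight is negative. This method of `discharging in the dual' is due to Delcourt and Postle~\cite{DP}, as is the idea of letting a sufficiently heavy blue edge pay alone for a triangle. Allsop, Bowtell, Lesgourgues and Petrova~\cite{ABLP} used a non-uniform rule, in which a blue edge divides its weight according to the red degrees of its ends. Our rule is also non-uniform, but it favours red edges of small \emph{codegree}.

The reason can be seen in a construction from~\cite{BDHMM}, which is used in \cite[Lemma 5.1]{GHS} to show the limits of the earlier rules. Take the complete $4$-partite graph with parts of sizes $n/3,n/3,n/6,n/6$. Give weight $-1$ to the edges between parts of equal size and weight $2/3$ to the others. If every blue edge pays equally to its triangles, then a red edge between the large parts receives only $8/9$. If the red edges between the small parts, which have codegree $2n/3$, are paid at two thirds of the full rate, then it receives exactly $1$.

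In general, the red edges inside the common neighbourhood $C$ of a red edge $uv$ compete with $uv$ for weight. If such a competitor has large codegree, then it is paid at a low rate. If it has small codegree, then its ends miss many vertices outside $C$, so there is less competition from outside. Our rates are chosen to balance these two effects.

\section{Edge switchers}\label{sec:switch}

Throughout this section, $F$ is a $3$-chromatic graph without isolated vertices. A pair $(p,q)$ is a \emph{profile} of $F$ if, in some proper colouring of $F$ with colours $1,2,3$, some vertex of colour $3$ has exactly $p$ neighbours of colour $1$ and $q$ of colour $2$. We call $F$ \emph{primitive} if its profiles generate the group $\mathbb Z^2$. Since $p+q$ is a degree of $F$, every primitive $F$ has $\gcd(F)=1$. Our goal is the following.

\begin{prop}\label{prop:absorb}
If $F$ is primitive, then $\delta_F\leq\max\{2/3,\delta_F^{0+}\}$.
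\end{prop}

For distinct edges $e,e'$, an \emph{$(e,e')$-switcher} is a graph $S$ containing neither edge such that both $S+e$ and $S+e'$ have $F$-decompositions.

\begin{lem}\label{lem:switch}
For every primitive $F$ there exists $h$ such that the following holds for every $\eps>0$ and all large $n$. Let $G$ be an $n$-vertex graph with $\delta(G)\geq(2/3+\eps)n$, let $Z\subseteq V(G)$ satisfy $|Z|\leq\eps n$, and let $e,e'$ be distinct edges of $G[Z]$. Then $G$ contains an $(e,e')$-switcher with at most $h$ vertices and with no edge inside $Z$.
\end{lem}

\begin{proof}
We first treat adjacent edges $e=ru$ and $e'=ru'$, under the weaker assumption $|Z|\leq2\eps n$. Any three vertices have at least $\eps n$ common neighbours outside $Z$. Hence there are at least $(\eps n)^3$ ways to choose, in turn and outside $Z$, vertices
\[w_2\in N(r)\cap N(u)\cap N(u'),\quad w_1\in N(w_2)\cap N(u)\cap N(u'),\quad w_3\in N(r)\cap N(w_1)\cap N(w_2).\]
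Let $k$ be large in terms of $F$. By the theorem of Erd\H os~\cite{E} that dense hypergraphs contain large complete partite subhypergraphs, there are disjoint $k$-sets $W_1,W_2,W_3$ such that every member of $W_1\times W_2\times W_3$ is such a triple $(w_1,w_2,w_3)$. Thus the sets $W_1\cup\{r\}$, $W_2$ and $W_3$ are completely joined to each other, and $u$ and $u'$ are both adjacent to all of $W_1\cup\{r\}\cup W_2$.

Suppose that a vertex $v$ of $F$ has profile $(p,q)$ in some colouring, and let $X\subseteq W_1\cup\{r\}$ and $Y\subseteq W_2$ have sizes $p$ and $q$. A \emph{piece on $(X,Y)$} is a copy of $F-v$ in which the neighbours of $v$ of colours $1$ and $2$ are mapped to $X$ and $Y$ respectively, and every other vertex of colour $i$ is mapped to a vertex of $W_i$ that is used for no other purpose. Adding all edges from $u$ to $X\cup Y$ turns a piece into a copy of $F$, and the same is true for $u'$.

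As $F$ is primitive, there are lists $\mathcal A$ and $\mathcal B$ of profiles with sums $(p_0+1,q_0)$ and $(p_0,q_0)$, for some $p_0,q_0\geq0$. Choose disjoint $p_0$-sets $X_1,X_2\subseteq W_1$ and disjoint $q_0$-sets $Y_1,Y_2\subseteq W_2$. To \emph{place} a list on a pair of sets, partition the two sets according to the profiles in the list and take one piece for each profile. Define $S_1$ and $S_2$ as follows.
\begin{itemize}
\item To obtain $S_1$, place $\mathcal A$ on $(X_1\cup\{r\},Y_1)$ and $\mathcal B$ on $(X_2,Y_2)$.
\item To obtain $S_2$, place $\mathcal B$ on $(X_1,Y_2)$ and $\mathcal B$ on $(X_2,Y_1)$.
\end{itemize}
These four pairs span edge-disjoint complete bipartite graphs, so all the pieces are edge-disjoint. Let $S$ consist of $S_1$, $S_2$ and all edges from $\{u,u'\}$ to $X_1\cup X_2\cup Y_1\cup Y_2$. We decompose $S+ru$ by completing the pieces of $S_1$ with $u$ and those of $S_2$ with $u'$. Exchanging $u$ and $u'$ decomposes $S+ru'$. Every edge of $S$ has an end outside $Z$, and the order of $S$ depends only on $F$.

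Now let $e=uv$ and $e'=u'v'$ be disjoint. Choose a common neighbour $w\notin Z$ of $u$ and $u'$. Apply the first case to obtain switchers $S',S'',S'''$ for $(uv,uw)$, $(uw,u'w)$ and $(u'w,u'v')$, each time adding $w$ and all previously used vertices to $Z$. Let $S$ be the union of these switchers and the edges $uw$ and $u'w$. Then $S+uv$ is the edge-disjoint union of $S'+uv$, $S''+uw$ and $S'''+u'w$, while $S+u'v'$ is the edge-disjoint union of $S'+uw$, $S''+u'w$ and $S'''+u'v'$. So $S$ is the required switcher.
\end{proof}

We next state the results we need from~\cite{GKLMO}. A \emph{$(\delta,\mu,m)$-vortex} in $G$ is a sequence $V(G)=U_0\supseteq U_1\supseteq\dots\supseteq U_\ell$ with $|U_\ell|=m$ such that, for $1\leq i\leq\ell$, we have $|U_i|=\lfloor\mu|U_{i-1}|\rfloor$ and every vertex of $U_{i-1}$ has at least $\delta|U_i|$ neighbours in $U_i$.

\begin{lem}[\cite{GKLMO}, Lemmas 4.3 and 5.1]\label{lem:vortex}
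Let $0<\mu<1$ and $\delta_0=\max\{2/3,\delta_F^{0+}\}$.
\begin{enumerate}
\item If $m'$ is large in terms of $\mu$, then every graph on $n\geq m'$ vertices with minimum degree at least $\delta n$ has a $(\delta-\mu,\mu,m)$-vortex for some $m$ with $\lfloor\mu m'\rfloor\leq m\leq m'$.
\item Let $m$ be large in terms of $\mu$ and $F$. Suppose that $\gcd(F)$ divides every degree of $G$, that $\delta(G)\geq(\delta_0+3\mu)|V(G)|$, and that $U_0,\dots,U_\ell$ is a $(\delta_0+4\mu,\mu,m)$-vortex in $G$. Then $G-E(H)$ has an $F$-decomposition for some $H\subseteq G[U_\ell]$.
\end{enumerate}
\end{lem}

In~\cite{GKLMO}, part (ii) is stated with a parameter $\delta_F^{vx}$ in place of $2/3$. Our form follows since $\delta_F^{vx}\leq1-1/\chi(F)$ by \cite[Corollary 14.13]{GKLMO}.

\begin{proof}[Proof of Proposition~\ref{prop:absorb}]
Let $\mu>0$ be small, let $m'$ be large in terms of $\mu$ and $F$, and let $n$ be large in terms of $m'$. Let $G$ be an $F$-divisible $n$-vertex graph with $\delta(G)\geq(\delta_0+6\mu)n$. By Lemma~\ref{lem:vortex}(i), it has a $(\delta_0+5\mu,\mu,m)$-vortex $U_0,\dots,U_\ell$ with $\lfloor\mu m'\rfloor\leq m\leq m'$.

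Consider in turn each $H\subseteq G[U_\ell]$ with $e(F)\mid e(H)$. By the Erd\H os--Stone theorem, we can find a union $H'$ of $e(H)/e(F)$ vertex-disjoint copies of $F$ on previously unused vertices outside $U_1$. Fix a bijection $e\mapsto e'$ from $E(H)$ to $E(H')$. For each $e\in E(H)$ in turn, take an $(e,e')$-switcher $S_e$ from Lemma~\ref{lem:switch}, with $\eps=6\mu$ and with $Z$ consisting of $U_1$ and all vertices used so far. Put
\[A_H=H'\cup\bigcup_{e\in E(H)}S_e.\]
Then $A_H$ splits into the graphs $S_e+e'$, and $A_H\cup H$ splits into $H'$ and the graphs $S_e+e$. So both have $F$-decompositions.

The graphs $A_H$ are edge-disjoint. Their union $A$ has no edge inside $U_1$, and its order is bounded independently of $n$. Hence $G'=G-E(A)$ has minimum degree at least $(\delta_0+3\mu)n$, and $U_0,\dots,U_\ell$ is a $(\delta_0+4\mu,\mu,m)$-vortex in $G'$. By Lemma~\ref{lem:vortex}(ii), $G'-E(H)$ has an $F$-decomposition for some $H\subseteq G[U_\ell]$. As $e(F)$ divides $e(G)$ and $e(A)$, it divides $e(H)$. Therefore $A\cup H$ has an $F$-decomposition, and so does $G$.
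\end{proof}

\section{Codegree-Weighted Discharging}\label{sec:dis}

Let $G$ be an $n$-vertex graph with $\delta(G)\geq2n/3$, and let $\phi$ be a covered edge-weighting of $G$. By \eqref{e:covered}, no triangle has three red edges. For $X\subseteq V(G)$ we write $\|X\|=|X|/n$. For an edge $f=uv$ we put $t(f)=\|N(u)\cap N(v)\|$, so that $1/3\leq t(f)\leq1$.

\begin{definition}[Codegree-weighted discharging]\label{def:rule}
The \emph{rate} of a red edge $f$ is
\[\rho(f)=\max\{2/3,\ 4/3-t(f)\}\in[2/3,1].\]
Let $T$ be a triangle with at least one red edge. Its rate $\rho(T)$ is the largest rate of a red edge of $T$, and its \emph{donors} are defined as follows.
\begin{itemize}
\item If $T$ has two red edges, then its blue edge is the only donor.
\item If $T$ has exactly one red edge $f$, and has a blue edge of weight at least $2|\phi(f)|$, then its heavier blue edge is the only donor. Ties are broken arbitrarily.
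\item Otherwise, both blue edges of $T$ are donors.
\end{itemize}
Triangles without red edges have no donors. The \emph{load} of a blue edge $e$ is
\[\Lambda(e)=\frac1n\sum_{T\colon e\text{ is a donor of }T}\rho(T).\]
Each donor $e$ of $T$ sends weight $\phi(e)\rho(T)/(n\Lambda(e))$ to $T$. The triangle then divides what it has received among its red edges, in proportion to the absolute values of their weights.
\end{definition}

A blue edge sends at most its own weight, so it remains to show that every red edge receives enough. We fix a red edge $f=uv$ and write
\[m=|\phi(f)|,\qquad C=N(u)\cap N(v),\qquad t=\|C\|,\qquad \tau=\max\{2/3-t,0\}.\]
Note that $0\leq\tau\leq1/3$ and $\rho(f)=2/3+\tau$. For $w\in C$, let $K(w)=\Lambda(e)$ if $e$ is the only donor of $uvw$, and let
\[K(w)=\max\left\{\Lambda(uw),\ \Lambda(vw),\ \tfrac34\bigl(\Lambda(uw)+\Lambda(vw)\bigr)\right\}\]
if $uvw$ has two donors. Finally, put $K=\frac1n\sum_{w\in C}K(w)$.

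\begin{prop}\label{prop:receive}
The edge $f$ receives weight at least $2m\rho(f)t^2/K$.
\end{prop}

\begin{proof}
We claim that $f$ receives at least $2m\rho(f)/(nK(w))$ from the triangle $uvw$. If this triangle has a second red edge $f'$, then its donor has weight at least $2(m+|\phi(f')|)$ by \eqref{e:covered}, and the claim follows. If it has one red edge and one donor, then the donor has weight at least $2m$, and the claim again follows.

Suppose that it has two donors, and write $p=\phi(uw)$ and $q=\phi(vw)$. Then $p,q\geq0$, $2p+q\geq2m$ and $p+2q\geq2m$. The region defined by these inequalities has vertices $(2m,0)$, $(0,2m)$ and $(2m/3,2m/3)$. Hence
\[\frac{p}{\Lambda(uw)}+\frac{q}{\Lambda(vw)}\geq2m\min\left\{\frac1{\Lambda(uw)},\ \frac1{\Lambda(vw)},\ \frac1{3\Lambda(uw)}+\frac1{3\Lambda(vw)}\right\}\geq\frac{2m}{K(w)},\]
where the last step uses the inequality between the arithmetic and harmonic means. This proves the claim. The proposition follows since $\frac1n\sum_{w\in C}1/K(w)\geq t^2/K$ by the Cauchy--Schwarz inequality.
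\end{proof}

To bound $K$, we partition $C$ into four sets:
\begin{align*}
P&=\{w\in C\colon uw\text{ is red}\},\qquad Q=\{w\in C\colon vw\text{ is red}\},\\
A&=\bigl\{w\in C\colon uvw\text{ has two donors and }K(w)=\tfrac34(\Lambda(uw)+\Lambda(vw))\bigr\},\\
B&=C\setminus(P\cup Q\cup A).
\end{align*}
Let $R=P\cup Q$, and put $\alpha=\|A\|$, $\beta=\|B\|$ and $\nu=\|R\|$. Thus $\alpha+\beta+\nu=t$.

\begin{prop}\label{prop:load}
We have
\[K\leq\alpha g_A+\beta g_B+\nu g_R+\tfrac34\alpha\nu+\beta\nu+\tfrac12\nu^2,\]
where
\begin{gather*}
g_A=\max\left\{\frac34(1-t)+\frac t{32}(5-3\tau)^2,\ \ \frac34(1-t-\tau)+\frac t{32}(5+3\tau)^2\right\},\\
g_B=\frac13+\frac t{32}(4+3\tau)^2,\qquad g_R=\frac13+\frac t8.
\end{gather*}
\end{prop}

\begin{proof}
For a blue edge $e$ and a vertex $w'$, let $\lambda(e,w')=\rho(T)$ if $e$ and $w'$ form a triangle $T$ of which $e$ is a donor, and let $\lambda(e,w')=0$ otherwise. For each $w\in C\setminus A$, fix a donor $e_w$ of $uvw$ with $K(w)=\Lambda(e_w)$. Note that $e_w=vw$ if $w\in P$, and $e_w=uw$ if $w\in Q$. Define
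\[k(w,w')=\begin{cases}\frac34\bigl(\lambda(uw,w')+\lambda(vw,w')\bigr)&\text{if }w\in A,\\ \lambda(e_w,w')&\text{if }w\in C\setminus A,\end{cases}\]
so that $K(w)=\frac1n\sum_{w'\in V(G)}k(w,w')$. For $w\in A$, let
\[\eta_w=\min\bigl\{\tau,\ \|V(G)\setminus(C\cup N(w))\|\bigr\}.\]
We associate two numbers with each $w\in C$:
\[(o_w,s_w)=\begin{cases}\bigl(\frac34(1-t-\eta_w),\ \frac32(1-\tau)+3\eta_w\bigr)&\text{if }w\in A,\\[2pt] \bigl(\frac13,\ 1+\frac32\tau\bigr)&\text{if }w\in B,\\[2pt] \bigl(\frac13,\ 0\bigr)&\text{if }w\in R.\end{cases}\]
Since $\tau\leq1/3$, we have $s_w\geq1$ for all $w\in A\cup B$. The first number bounds the contribution from outside $C$.

\begin{claim}\label{cl:out}
For every $w\in C$, we have $\frac1n\sum_{w'\notin C}k(w,w')\leq o_w$.
\end{claim}

\begin{proof}
Let $w\in A$. A vertex $w'\notin C$ is adjacent to at most one of $u$ and $v$, so it contributes at most $3/4$. It contributes nothing unless $w'\in N(w)$, and $\|N(w)\setminus C\|\leq1-t-\eta_w$. Now let $w\notin A$, say with $e_w=uw$. Every contributing $w'\notin C$ lies outside $N(v)$. There are at most $n/3$ such vertices, and each contributes at most $1$.
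\end{proof}

For distinct $w,w'\in C$, let $j(w,w')$ be $3/4$ if the pair joins $A$ to $R$, be $1$ if it joins $B$ to $R$, be $2$ if it joins $P$ to $Q$, and be $0$ otherwise.

\begin{claim}\label{cl:in}
For distinct $w,w'\in C$, we have
\[k(w,w')+k(w',w)\leq\begin{cases}j(w,w')+s_w+s_{w'}&\text{if $ww'$ is a red edge},\\ j(w,w')&\text{otherwise}.\end{cases}\]
\end{claim}

\begin{proof}
\textbf{Case 1: $w,w'\in A\cup B$.} The four edges from $\{u,v\}$ to $\{w,w'\}$ are blue, so the left side vanishes unless $ww'$ is red. Suppose that it is red. If $w,w'\in B$, then the left side is at most $2\leq s_w+s_{w'}$. If exactly one of them lies in $A$, then it is at most $5/2\leq s_w+s_{w'}$. If $w,w'\in A$, then it is at most $3\rho(ww')$, so it suffices to show that
\begin{equation}\label{e:rate}
\rho(ww')\leq1-\tau+\eta_w+\eta_{w'}.
\end{equation}
This is clear if $\eta_w=\tau$ or $\eta_{w'}=\tau$. Otherwise $\tau=2/3-t>0$, and counting the common neighbours of $w$ and $w'$ outside $C$ gives $t(ww')\geq1-t-\eta_w-\eta_{w'}$. Hence the right side of \eqref{e:rate} is at least $4/3-t(ww')$. It is also at least $2/3$, so \eqref{e:rate} holds.

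\textbf{Case 2: $w,w'\in R$.} The left side is at most $2$, which suffices if the pair joins $P$ to $Q$. If $w,w'\in P$, then $ww'$ is not red, as there is no red triangle. Since $vw$ and $vw'$ are blue, both terms vanish. The same holds if $w,w'\in Q$.

\textbf{Case 3: $w\in A\cup B$ and $w'\in R$.} By symmetry we may assume that $w'\in P$. As $vw$ and $vw'$ are blue, $k(w',w)$ vanishes unless $ww'$ is red, in which case it is at most $1\leq s_w$. It remains to show that $k(w,w')\leq j(w,w')$. This is immediate for $w\in B$. For $w\in A$, it suffices to show that $vw$ is not a donor of $vww'$, and we may assume that $ww'$ is red.

Since $uvw$ has two donors, we have $\phi(uw)<2m$ and $\phi(vw)<2m$. As $uw'$ is red, applying \eqref{e:covered} to the triangles $uvw'$ and $uww'$ gives
\[\phi(vw')\geq2m>\phi(uw)\geq2|\phi(ww')|.\]
Also $\phi(vw')>\phi(vw)$. Therefore $vw'$ is the only donor of $vww'$, as required.
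\end{proof}

Let $r_wn$ be the number of red edges from $w$ to $C$. Summing the two claims, and using $2\|P\|\|Q\|\leq\nu^2/2$, we obtain
\begin{equation}\label{e:sum}
K\leq\frac1n\sum_{w\in C}(o_w+s_wr_w)+\tfrac34\alpha\nu+\beta\nu+\tfrac12\nu^2.
\end{equation}
We now argue as in the standard proof of Mantel's theorem. There is no red triangle, so $r_w+r_{w'}\leq t$ for every red edge $ww'$ inside $C$. Summing over these edges gives $\sum_{w\in C}r_w^2\leq\frac t2\sum_{w\in C}r_w$. Consequently,
\[\sum_{w\in C}s_wr_w\leq\sum_{w\in C}\left((1+s_w)r_w-\frac2tr_w^2\right)\leq\sum_{w\in C}\frac t8(1+s_w)^2.\]
The quantity $o_w+\frac t8(1+s_w)^2$ equals $g_B$ for $w\in B$ and $g_R$ for $w\in R$. For $w\in A$ it equals
\[\frac34(1-t-\eta_w)+\frac t{32}(5-3\tau+6\eta_w)^2,\]
which is convex in $\eta_w\in[0,\tau]$ and hence at most $g_A$. Substituting into \eqref{e:sum} completes the proof.
\end{proof}

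It remains to compare the bounds in the last two propositions.

\begin{prop}\label{prop:optim}
We have $K\leq2\rho(f)t^2$.
\end{prop}

\begin{proof}
For $X\in\{A,B,R\}$, let $\sigma_X=2t(2/3+\tau)-g_X$, regarded as a function of $t\in[1/3,1]$. We claim that
\begin{equation}\label{e:five}
\sigma_A\geq0,\qquad\sigma_B\geq0,\qquad\sigma_R\geq\tfrac12t,\qquad\sigma_A+\sigma_R\geq\tfrac34t,\qquad\sigma_B+\sigma_R\geq t.
\end{equation}
On $[2/3,1]$ we have $\tau=0$, and all three functions are linear. On $[1/3,2/3]$, the function $2t(2/3+\tau)$ has second derivative $-4$. The non-linear terms in $g_A$ and $g_B$ are then
\[\frac{t(3+3t)^2}{32},\qquad\frac{t(7-3t)^2}{32},\qquad\frac{t(6-3t)^2}{32}.\]
Their second derivatives are $(54t+36)/32$, $(54t-84)/32$ and $(54t-72)/32$, all of which exceed $-4$. Since a minimum of concave functions is concave, each $\sigma_X$ is concave on $[1/3,2/3]$. It therefore suffices to check \eqref{e:five} at $t\in\{1/3,2/3,1\}$, where the values are as follows.
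\[\begin{array}{c|ccc}
t&\sigma_A&\sigma_B&\sigma_R\\\hline
1/3&0&7/96&7/24\\
2/3&17/144&2/9&17/36\\
1&53/96&1/2&7/8
\end{array}\]
Each row satisfies \eqref{e:five}. Using $t=\alpha+\beta+\nu$, we deduce that
\begin{align*}
t(\alpha\sigma_A+\beta\sigma_B+\nu\sigma_R)&\geq\alpha\nu(\sigma_A+\sigma_R)+\beta\nu(\sigma_B+\sigma_R)+\nu^2\sigma_R\\
&\geq t\left(\tfrac34\alpha\nu+\beta\nu+\tfrac12\nu^2\right).
\end{align*}
Proposition~\ref{prop:load} now gives
\[K\leq\alpha(g_A+\sigma_A)+\beta(g_B+\sigma_B)+\nu(g_R+\sigma_R)=2\rho(f)t^2.\qedhere\]
\end{proof}

\subsection{Main proofs}

\begin{proof}[Proof of Theorem~\ref{thm:frac}]
Let $\phi$ be a covered edge-weighting of $G$, and apply the discharging of Definition~\ref{def:rule}. Every blue edge ends with non-negative weight. By Propositions~\ref{prop:receive} and~\ref{prop:optim}, so does every red edge. The total weight is unchanged, so it was non-negative to begin with. By Lemma~\ref{lem:farkas}, $G$ has a fractional $T_{2,2,1}$-decomposition.

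Finally, we have
\[(a,b,c)+(b,a,c)+(a+b-4c)(1,1,1)=(a+b-2c)(2,2,1),\]
and $(1,1,1)$ is a positive multiple of the sum of the permutations of $(a,b,c)$. So each copy of $T_{2,2,1}$ is a non-negative combination of copies of $T_{a,b,c}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Part (i) follows from \eqref{e:DP} and Proposition~\ref{prop:lower}. Suppose that $g=1$. The group generated by the profiles of $F$ contains $(x,z)-(y,z)$ and $(y,x)-(z,x)$. It therefore contains $(1,0)$ and, by symmetry, $(0,1)$. So $F$ is primitive, and Propositions~\ref{prop:absorb} and~\ref{prop:lower} together with \eqref{e:chain} give $\delta_F=\max\{2/3,\delta_F^{0+}\}$. The graph $F$ has type $(a,b,c)=(xy,xz,yz)$, and $a>c$ because $g\neq0$. Hence Theorem~\ref{thm:GHS} gives $\delta_F^{0+}<3/4$, which proves (ii).

For (iii), put $\delta_1=\frac12+\frac c{2(a+b)}$. The graph $F$ has $xyz$ triangles, and each edge lies in at most $x$ of them. So every bipartition of $V(F)$ leaves at least $c$ of the $a+b+c$ edges inside the parts. By \cite[Lemma 3.1]{BDHMM}, this property implies $\delta_F^*\geq\delta_1$. In view of (ii) and \eqref{e:chain}, it remains to show that $\delta_F^{0+}\leq\max\{2/3,\delta_1\}$.

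If $x\geq y+z$, then $a+b\geq(y+z)^2\geq4c$, and Theorems~\ref{thm:frac} and~\ref{thm:cond} give $\delta_F^{0+}\leq2/3$. In the other two cases we use Theorem~\ref{thm:GHS}, by which it suffices to show that
\[3(b+c)\leq4a\qquad\text{or}\qquad(a+b)(b+c)\leq4ac.\]
If $x=y$, then $b=c$ and the second inequality holds. If $y\geq4z/3$, then $4b\leq3a$. In this case either $3c\leq a+b$, so that $3(b+c)\leq a+4b\leq4a$, or $3c>a+b$, so that $(a+b)(b+c)\leq3bc+(a+b)c\leq4ac$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:books} and Theorem~\ref{thm:diamond}]
Let $x\geq y\geq z=1$, so that $g=\gcd(x-1,y-1)$. If $g\neq1$, apply Theorem~\ref{thm:main}(i). If $g=1$, then $y\geq2$ or $(x,y)=(2,1)$. In both cases Theorem~\ref{thm:main}(iii) applies, and it gives $2/3$ because $3y\leq x(y+1)$. Theorem~\ref{thm:diamond} is the case $(x,y)=(2,1)$, since $e(K_4^-)=5$ and $\gcd(K_4^-)=1$.
\end{proof}

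\section{Lower bounds}\label{sec:lower}

Here we prove Proposition~\ref{prop:lower}. When $g\neq1$, we use the fact that $K_{x,y,z}$ inherits modular invariants from the triangle. For $\omega:E(G)\to\mathbb Z_q$ and $H\subseteq G$, write $\omega(H)=\sum_{e\in E(H)}\omega(e)$.

\begin{lem}\label{lem:invariant}
Let $x\equiv y\equiv z\pmod q$. If $\omega(T)=0$ for every triangle $T$ of $G$, then $\omega(F')=0$ for every copy $F'$ of $K_{x,y,z}$ in $G$.
\end{lem}

\begin{proof}
Let $F=K_{x,y,z}$ have parts $X,Y,Z$. For a homomorphism $\psi:F\to G$, put $\omega(\psi)=\sum_{uv\in E(F)}\omega(\psi(u)\psi(v))$. Let $u,u'\in X$, and for $v\in Y\cup Z$ let
\[D(v)=\omega(\psi(u')\psi(v))-\omega(\psi(u)\psi(v)).\]
For $v\in Y$ and $w\in Z$, comparing the images of the triangles $uvw$ and $u'vw$ gives $D(v)+D(w)=0$. Hence $D$ takes a constant value $\kappa$ on $Y$ and the value $-\kappa$ on $Z$. Redefining $\psi(u)$ to be $\psi(u')$ therefore gives another homomorphism and changes $\omega(\psi)$ by $(y-z)\kappa=0$. The same argument applies to the other parts, so we may assume that $\psi$ is constant on each part. Its image is then a triangle $T$, and since $xy\equiv xz\equiv yz$ we have $\omega(\psi)=xy\,\omega(T)=0$.
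\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:lower}]
Let $L=2e(F)$, which is a multiple of $\gcd(F)$, and let $k$ be a large multiple of $L$.

Suppose first that $g\neq1$, and let $q$ be a prime dividing $g$. We define a graph $G$ on disjoint $k$-sets $V_1,\dots,V_4$, together with a function $\omega:E(G)\to\mathbb Z_q$.
\begin{itemize}
\item If $q$ is odd, let $G$ be complete $4$-partite. Let $\omega$ be $1$ on the edges between $V_1,V_2$ and between $V_3,V_4$, be $-1$ on those between $V_1,V_3$ and between $V_2,V_4$, and be $0$ elsewhere. Every triangle has one edge of each value.
\item If $q=2$, join $V_1\cup V_3$ completely to $V_2\cup V_4$, and let each $V_i$ induce a complete multipartite graph with parts of size $L$. Let $\omega$ be $1$ on the edges between $V_1,V_2$, and $0$ elsewhere. A triangle with an edge of value $1$ lies in $V_1\cup V_2$, so it has exactly two such edges.
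\end{itemize}
In both cases $\omega$ sums to zero on every triangle. By Lemma~\ref{lem:invariant}, it sums to zero on every subgraph with an $F$-decomposition. Moreover, $G$ is regular of degree $3k$ or $3k-L$, so it is $F$-divisible.

Choose vertices $v_i\in V_i$ and two vertex-disjoint copies of $F$ in $G$, one containing the edge $v_1v_2$ and the other containing $v_3v_4$. Obtain $H$ from their union by replacing these two edges with $v_2v_3$ and $v_4v_1$. This preserves all degrees and the number of edges, so $H$ is $F$-divisible. However, $\omega(H)=-2$ if $q$ is odd and $\omega(H)=1$ if $q=2$. Thus at least one of the $F$-divisible graphs $G$ and $G-E(H)$ has non-zero sum, and hence no $F$-decomposition. Both have $4k$ vertices and minimum degree $3k-O(1)$, so $\delta_F\geq3/4$.

Now suppose that $g=1$. Then $\gcd(F)=\gcd(x+y,x+z,y+z)=1$. We use the graph that gives the lower bound $2/3$ for bipartite graphs in~\cite{GKLMO}. Take disjoint $k$-sets $X_1,X_2,Y$, make each $X_i$ a clique, and join $Y$ completely to $X_1\cup X_2$. The number of edges meeting $X_i$ is $k^2+\binom k2$, which is a multiple of $e(F)$. Delete one edge inside $X_1$ and a matching of $e(F)-1$ edges inside $X_2$. The resulting graph $G$ is $F$-divisible, and it has $3k$ vertices and minimum degree at least $2k-2$.

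Let $E_i$ be the set of edges of $G$ meeting $X_i$. Every triangle of $G$ lies within $E_1$ or within $E_2$. Any two edges of $F$ are linked by a sequence of triangles in which consecutive members share an edge, so every copy of $F$ also lies within $E_1$ or within $E_2$. As $e(F)\nmid|E_1|$, the graph $G$ has no $F$-decomposition. Hence $\delta_F\geq2/3$.
\end{proof}

\section{Future work}\label{sec:future}

Theorem~\ref{thm:main} gives the threshold of $K_{x,y,z}$ explicitly unless $g=1$, $y<4z/3$ and $y<x<y+z$. In particular, it covers all complete tripartite graphs on at most six vertices. Some further cases follow from part (ii) and Theorem~\ref{thm:GHS}, but not all. The smallest case that we leave open is $K_{3,2,2}$, for which these results and \cite[Lemma 3.3]{BDHMM} give
\[0.674<\frac14\left(3-\frac1{\sqrt{11}}\right)\leq\delta_{K_{3,2,2}}\leq\frac{17}{24}<0.709.\]
By Theorem~\ref{thm:main}(ii), no further absorption is needed for such graphs. The natural next step is the problem, raised in~\cite{GHS,HHW}, of finding the fractional threshold of every weighted triangle. Theorem~\ref{thm:frac} places the threshold of $T_{2,2,1}$ between $(21-\sqrt7)/28$ and $2/3$, and we expect the lower bound to be the truth.

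Proposition~\ref{prop:absorb} also applies to graphs that are not complete tripartite. For example, the wheel with $2k$ spokes has profiles $(1,2)$, $(2,1)$ and $(k,k)$, so it is primitive when $3\nmid k$. For $k\geq2$ its approximate threshold is $2/3$ by \cite[Corollary 1.4]{GHS}, so its decomposition threshold is $2/3$ whenever $k\geq2$ and $3\nmid k$. It would be interesting to extend Theorem~\ref{thm:main} to a characterisation of all $3$-chromatic graphs for which equality holds in \eqref{e:DP}.

\end{document}
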